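\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cat}{Cat}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbA}{\mathbb A}
\newcommand{\calM}{\mathcal M}
\newcommand{\simq}{\sim_{\mathbb Q}}
\newcommand{\am}{\alpha_{\mathrm{mob}}}

\title{Mobile tigers and the Cat Property of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tiger on a Fano variety is an effective anticanonical $\bbQ$-divisor which is not log canonical. Mart\'inez Garc\'ia conjectured that the tigers of a Fano manifold are governed by divisors of bounded degree exactly when all of them are log canonical in codimension $1$. He proved this for surfaces.

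We show that the conjecture fails in every dimension $n\geq3$. In Picard rank one we identify the invariant that controls the problem. The normalised log canonical thresholds of prime divisors have lower limit equal to the mobile $\alpha$--invariant as the degree grows, and below this limit we bound the degree explicitly. On a birationally superrigid Fano variety, every tiger contains a prime tiger whose degree is bounded in terms of the dimension alone. We give applications to Tian's conjecture, to cylinders and to the dynamic $\alpha$--invariant.
\end{abstract}

\section{Introduction}

\subsection{The classification problem for tigers}

We work over $\mathbb C$. A \textbf{Fano variety} is a normal projective $\bbQ$-factorial variety $X$ with klt singularities and $-K_X$ ample. We always assume $n=\dim X\geq2$. A \textbf{tiger} is an effective $\bbQ$-divisor $D\simq-K_X$ such that $(X,D)$ is not log canonical.

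Tigers are the divisors that push Tian's invariant $\alpha(X)$ below $1$. The same holds for the dynamic invariant $\alpha(X,(1-\beta)\Delta)$ of a smooth anticanonical divisor $\Delta$. Lower bounds for these invariants produce K\"ahler--Einstein metrics \cite{Tian} and K\"ahler--Einstein edge metrics \cite{Berman,JMR}. This led Mart\'inez Garc\'ia \cite{MG} to the following problem.

\begin{que}\label{que}
Can the tigers of a given Fano variety be classified?
\end{que}

He proposed a form for the answer. Let $\Cat(X)$ be the least $m$ such that $\alpha(X)$ is computed by a member of $\frac1m|-mK_X|$. The variety $X$ has the \textbf{Cat Property} if the support of each tiger contains the support of a member of $|-mK_X|$ for some $m\leq\Cat(X)$.

\begin{conj}[\cite{MG}]\label{conj}
A smooth Fano variety has the Cat Property if and only if every effective $D\simq-K_X$ is log canonical in codimension $1$.
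\end{conj}

For del Pezzo surfaces both conditions hold precisely in degrees at most $3$ \cite{MG}. The cubic surface was treated independently by Cheltsov, Park and Won \cite{CPW}, who deduced that its affine cone has no $\mathbb G_a$-action.

The particular bound $\Cat(X)$ will play no role for us. We say that $X$ has the \textbf{weak Cat Property} if there is some $N\geq 1$ such that the support of each tiger contains the support of a member of $|-NK_X|$. If $X$ has a tiger, then $\Cat(X)<\infty$ by \cite[Theorem 1.7]{Birkar2}. So the Cat Property implies the weak one.

\subsection{Main results}

\begin{thm}\label{thm:false}
For every $n\geq3$ there is a smooth Fano variety of dimension $n$ on which every effective anticanonical $\bbQ$-divisor is log canonical in codimension $1$, and which does not have the weak Cat Property. In particular Conjecture \ref{conj} is false in every dimension $n\geq3$.
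\end{thm}

The threefold example has Picard rank one. In Picard rank one the obstruction comes from linear systems with no fixed component, which we call \textbf{mobile}. Put
$$\am(X)=\inf\{\,m\cdot\lct(X,\calM)\ :\ m\geq1,\ \calM\subseteq|-mK_X|\text{ mobile}\,\}.$$
The singularities of such systems are the subject of the Noether--Fano method. They were related to K-stability by Stibitz and Zhuang \cite{SZ}, and $\am$ is the codimension two member of the family of $\alpha$--invariants studied by Zhu \cite{Zhu}.

Suppose $\rho(X)=1$. Each prime divisor satisfies $P\simq-aK_X$ for a rational number $a=\deg P>0$. We set
$$\lambda(P)=\lct\big(X,\tfrac1aP\big).$$
By convexity, $\alpha(X)=\inf_P\lambda(P)$, and every tiger has a component with $\lambda(P)<1$. So Question \ref{que} is a question about the function $\lambda$.

\begin{thm}\label{thm:limit}
Let $X$ be a Fano variety with $\rho(X)=1$, and let $-hK_X$ be very ample. Every prime divisor $P$ of degree $a$ satisfies
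\begin{equation}\label{eq:main}
\lambda(P)\ \geq\ \frac{a}{a+(n+1)h+\am(X)}\cdot\am(X).
\end{equation}
Moreover,
$$\liminf_{\deg P\to\infty}\lambda(P)=\am(X).$$
\end{thm}

In the anticanonical range, Birkar's theorem on complements gives a bound which does not depend on $X$.

\begin{thm}\label{thm:cat}
For each $n$ there is an integer $N(n)$ with the following property. Let $X$ be a Fano variety of dimension $n$.
\begin{itemize}
\item[(i)] Suppose that $\rho(X)=1$ and that $(X,\frac1m\calM)$ is klt for every mobile $\calM\subseteq|-mK_X|$. Then every prime divisor with $\lambda(P)\leq1$ is a component of a member of $|-N(n)K_X|$. In particular $\deg P\leq N(n)$, and $X$ has the weak Cat Property.
\item[(ii)] Suppose that $(X,\frac1m\calM)$ is not log canonical for some mobile $\calM\subseteq|-mK_X|$. Then $X$ does not have the weak Cat Property.
\end{itemize}
\end{thm}

On a birationally superrigid Fano variety all the pairs $(X,\frac1m\calM)$ are canonical \cite[Theorem 1.26]{CS}, so (i) applies. Examples are the smooth hypersurfaces of degree $n+1$ in $\bbP^{n+1}$ with $n\geq3$ \cite{dF}, and the smooth complete intersections of index $1$ and codimension $k$ with $n\geq10k$ \cite{Zhuang}.

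There are three applications, matching the three uses of the Cat Property in \cite{MG}. The first concerns Tian's conjecture that $\alpha(X)$ is computed by a divisor. Birkar proved it when $\alpha(X)\leq1$ \cite{Birkar2}. We make no such assumption.

\begin{cor}\label{cor:tian}
Let $X$ be a Fano variety with $\rho(X)=1$. For each $t<\am(X)$, the function $\lambda$ takes finitely many values in $(0,t]$. Hence, if $\alpha(X)<\am(X)$, then $\alpha(X)$ is rational and is computed by a prime divisor.
\end{cor}

A \textbf{cylinder} in $X$ is a non-empty open subset isomorphic to $Z\times\bbA^1$.

\begin{cor}\label{cor:cyl}
A Fano variety of Picard rank one with the weak Cat Property contains no cylinder.
\end{cor}

\begin{cor}\label{cor:dyn}
Let $X$ be a smooth Fano variety as in Theorem \ref{thm:cat}(i), and let $\Delta\in|-K_X|$ be smooth. For $0<\beta\leq1$,
$$\alpha(X,(1-\beta)\Delta)=\min\Big(\{1\}\cup\Big\{\lct\Big(X,(1-\beta)\Delta;\ \frac{\beta}{\deg P}P\Big):\ \deg P\leq N(n)\Big\}\Big),$$
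where $P$ runs over prime divisors. The function $\beta\mapsto\beta\,\alpha(X,(1-\beta)\Delta)$ is the minimum of finitely many affine functions with rational coefficients. Only finitely many such functions occur as $\Delta$ varies.
\end{cor}

These results fall short of a complete answer to Question \ref{que}. Theorem \ref{thm:cat} does not decide the case in which every mobile system is log canonical but some are not klt. Its positive part requires Picard rank one, and we do not address the other implication in Conjecture \ref{conj}.

Section \ref{sec:pairs} collects the tools. Section \ref{sec:prime} proves Theorems \ref{thm:limit} and \ref{thm:cat} and Corollary \ref{cor:tian}. Section \ref{sec:ex} treats cylinders and the counterexamples, and Section \ref{sec:dyn} the dynamic $\alpha$--invariant.

\section{Singularities of pairs and mobile tigers}\label{sec:pairs}

\subsection{Singularities of pairs}

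For a prime divisor $E$ over $X$ we write $A(E)>0$ for its log discrepancy. If $D$ is an effective $\bbQ$-divisor or a linear system, then
$$\lct(X,D)=\inf_E\frac{A(E)}{\ord_ED},$$
and a finite infimum is attained. A linear system is measured by its base ideal. Since $\ord_E$ is linear on divisors, a convex combination of log canonical divisors is log canonical.

We have $0<\alpha(X)\leq\am(X)<\infty$. Finiteness follows by taking a general pencil in a very ample system.

We use two known theorems. The first is a standard consequence of Nadel vanishing and Castelnuovo--Mumford regularity; see \cite[Section 9.4]{Laz}.

\begin{thm}\label{thm:nadel}
Let $X$ be a projective klt variety of dimension $n$, let $H$ be very ample, and let $D$ be an effective $\bbQ$-Cartier $\bbQ$-divisor with multiplier ideal $\mathcal J(X,D)$. If $L$ is Cartier and $L-K_X-D-nH$ is ample, then $\mathcal J(X,D)\otimes\mathcal O_X(L)$ is globally generated.
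\end{thm}

We recall that $\ord_E\mathcal J(X,D)>\ord_ED-A(E)$ for every $E$. If $\lfloor D\rfloor=0$, then $\mathcal J(X,D)$ is trivial in codimension $1$.

The second theorem was deduced by Blum, Liu and Xu from the boundedness of complements \cite{Birkar1}.

\begin{thm}[{\cite[Theorem 3.5]{BLX}}]\label{thm:compl}
For each $n$ there is an integer $N(n)$ with the following property. Let $X$ be a Fano variety of dimension $n$. Suppose that $B\simq-K_X$ is effective, that $(X,B)$ is log canonical, and that $\ord_EB=A(E)$. Then there is $\Lambda\in\frac1{N(n)}|-N(n)K_X|$ such that $(X,\Lambda)$ is log canonical and $\ord_E\Lambda=A(E)$.
\end{thm}

\subsection{Tigers and cats}

\begin{dfn}
A \textbf{mobile tiger} is a mobile linear system $\calM\subseteq|-mK_X|$ such that $\ord_E\calM>mA(E)$ for some $E$.
\end{dfn}

\begin{lem}\label{lem:prime}
Let $\calM\subseteq|-mK_X|$ be mobile, let $E$ be a prime divisor over $X$, and let $-hK_X$ be very ample. For every $j\geq1$ there is a prime divisor $P_j\in|-(jm+h)K_X|$ with $\ord_EP_j\geq j\ord_E\calM$.
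\end{lem}
\begin{proof}
Consider the linear system spanned by the divisors $M_1+\dots+M_j+H$, with $M_i\in\calM$ and $H\in|-hK_X|$. It has no fixed component, and it defines a birational map onto its image. Since $n\geq2$, Bertini's theorem shows that its general member is reduced and irreducible. Every member has order at least $j\ord_E\calM$ along $E$.
\end{proof}

\begin{lem}\label{lem:bounded}
Let $\rho(X)=1$. Then $X$ has the weak Cat Property if and only if the prime divisors with $\lambda(P)<1$ have bounded degree.
\end{lem}
\begin{proof}
Suppose the weak Cat Property holds with the integer $N$, and let $\lambda(P)<1$. Then $P/\deg P$ is a tiger. Hence $kP\in|-NK_X|$ for some integer $k\geq1$, and $\deg P\leq N$.

Conversely, suppose the degrees are bounded. The class group of $X$ is finitely generated of rank one, so these prime divisors lie in finitely many linear equivalence classes. Thus there is $N$ such that each of them has a multiple in $|-NK_X|$. A tiger $D=\sum d_iP_i$ is the convex combination of the divisors $P_i/\deg P_i$ with weights $d_i\deg P_i$. So one of its components has $\lambda(P_i)<1$.
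\end{proof}

\section{Log canonical thresholds of prime divisors}\label{sec:prime}

The next proof uses Demailly's idea of approximating a divisor by the linear systems attached to its multiplier ideals \cite{DK}. For a prime divisor with coefficient below $1$, these systems are mobile.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Write $\lambda=\lambda(P)$. Choose $E$ computing this threshold, so that $\ord_EP=aA(E)/\lambda$. Let $m$ be the multiple of $h$ satisfying
$$a+nh\leq m<a+(n+1)h,$$
and let $0<c<1$ be rational. With $H=-hK_X$, the divisor
$$-mK_X-K_X-cP-nH\simq-(m+1-ca-nh)K_X$$
is ample. By Theorem \ref{thm:nadel}, the sections of $\mathcal J(X,cP)\otimes\mathcal O_X(-mK_X)$ define a linear system $\calM$ with base ideal $\mathcal J(X,cP)$. It is mobile because $c<1$, and
$$\ord_E\calM>A(E)\Big(\frac{ca}{\lambda}-1\Big).$$
The definition of $\am$ gives $\am(X)\ord_E\calM\leq mA(E)$. Letting $c$ tend to $1$, we obtain
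$$\am(X)\Big(\frac a\lambda-1\Big)\leq a+(n+1)h.$$
This is \eqref{eq:main}. In particular $\liminf\lambda(P)\geq\am(X)$.

For the opposite inequality, let $\calM\subseteq|-mK_X|$ be any mobile system with finite threshold, computed by $E$. The divisors $P_j$ of Lemma \ref{lem:prime} have degree $jm+h$, and
$$\lambda(P_j)\leq\frac{(jm+h)A(E)}{j\ord_E\calM}\longrightarrow m\cdot\lct(X,\calM)\qquad(j\to\infty).$$
Taking the infimum over $\calM$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tian}]
If $\lambda(P)\leq t<\am(X)$, then \eqref{eq:main} gives
$$\deg P\leq\frac{t\,\big((n+1)h+\am(X)\big)}{\am(X)-t}.$$
These divisors belong to finitely many complete linear systems. The log canonical threshold is a constructible function on each of them, so it takes finitely many values. If $\alpha(X)<\am(X)$, choose $t$ strictly between the two. Then the infimum $\alpha(X)=\inf_P\lambda(P)$ is attained.
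\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
(i) Let $N=N(n)$ be as in Theorem \ref{thm:compl}. Let $P$ have degree $a$, suppose $\lambda=\lambda(P)\leq1$, and let $E$ compute this threshold. Take a general $G\in\frac1h|-hK_X|$, with $-hK_X$ very ample, and put
$$B=\frac\lambda aP+(1-\lambda)G.$$
Then $B\simq-K_X$, the pair $(X,B)$ is log canonical, and $\ord_EB=A(E)$. Theorem \ref{thm:compl} provides $\Lambda\in\frac1N|-NK_X|$ with $\ord_E\Lambda=A(E)$.

Suppose that $P\not\subseteq\Supp\Lambda$. Choose $m$ such that $\frac maP$ and $m\Lambda$ both belong to $|-mK_X|$. They span a mobile pencil $\calM$, and
$$\ord_E\calM=m\min\Big\{\frac{A(E)}\lambda,\ A(E)\Big\}=mA(E).$$
So $(X,\frac1m\calM)$ is not klt, a contradiction. Hence $P$ is a component of $N\Lambda$, and $a\leq N$. The weak Cat Property follows from Lemma \ref{lem:bounded}.

(ii) Choose $E$ with $\ord_E\calM>mA(E)$. For $j\gg0$, the prime divisors of Lemma \ref{lem:prime} satisfy $\ord_EP_j>(jm+h)A(E)$. Thus $P_j/(jm+h)$ is a tiger. A member of $|-NK_X|$ supported on $P_j$ exists only if $N\geq jm+h$. Hence no single $N$ works for all $j$.
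\end{proof}

\section{Fano varieties without the Cat Property}\label{sec:ex}

\subsection{Cylinders}

Kishimoto, Prokhorov and Zaidenberg observed that cylinders give rise to non-log canonical pairs; see \cite{KPZ} and the survey \cite{CPPZ}. Their computation also produces a mobile tiger.

\begin{lem}\label{lem:cyl}
If $\rho(X)=1$ and $X$ contains a cylinder, then $X$ has a mobile tiger.
\end{lem}
\begin{proof}
Let $Z\times\bbA^1\subseteq X$ be open. After shrinking $Z$, we may assume that $Z$ is smooth and affine, and that the inclusion extends to a morphism $\phi\colon Z\times\bbP^1\to X$. Indeed, the indeterminacy locus is a proper closed subset of $E=Z\times\{\infty\}$.

We have $K_{Z\times\bbP^1}=\phi^*K_X+(A(E)-1)E$. Intersecting with a fibre $F=\{z\}\times\bbP^1$ gives
$$-\phi^*K_X\cdot F=A(E)+1.$$
Choose distinct prime divisors $Z_1,Z_2\subset Z$. Let $P_i$ be the closure of $Z_i\times\bbA^1$ in $X$, and put $a_i=\deg P_i$. Then $\phi^*P_i=Z_i\times\bbP^1+(\ord_EP_i)E$, so
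$$\ord_EP_i=\phi^*P_i\cdot F=a_i\big(A(E)+1\big).$$
For sufficiently divisible $m$, the divisors $\frac m{a_1}P_1$ and $\frac m{a_2}P_2$ span a mobile pencil in $|-mK_X|$. Its order along $E$ is $m(A(E)+1)$.
\end{proof}

Corollary \ref{cor:cyl} follows from Lemma \ref{lem:cyl} and Theorem \ref{thm:cat}(ii).

\subsection{Threefolds}

\begin{lem}\label{lem:torus}
Let $X$ be a smooth Fano variety with $\Pic X=\mathbb Z\cdot K_X$. Then every effective $D\simq-K_X$ is log canonical in codimension $1$.

Suppose moreover that $\mathbb G_m$ acts on $X$, and that $H^0(X,-K_X)$ contains two linearly independent eigenvectors of positive weight for the natural action. Then $X$ has a mobile tiger.
\end{lem}
\begin{proof}
If $D=\sum d_iP_i$, then $\sum d_i\deg P_i=1$, and each $\deg P_i$ is a positive integer. So $d_i\leq1$.

The action is non-trivial. By the Bia\l ynicki-Birula decomposition, there is a fixed point with local coordinates $y_1,\dots,y_n$ which are eigenfunctions of weights $w_i\geq0$, not all zero. Let $v$ be the monomial valuation with $v(y_i)=w_i$. It is a positive multiple of a divisorial valuation, and its log discrepancy is $A(v)=\sum w_i$.

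Let $s=g\,\partial_{y_1}\wedge\dots\wedge\partial_{y_n}$ be an anticanonical section of weight $\chi$. Then $g$ has weight $\chi+\sum w_i$, so $v(s)=A(v)+\chi$. Hence the two given sections span a pencil $\calM$ with $v(\calM)>A(v)$. Their divisors are distinct, and they are prime because $-K_X$ generates $\Pic X$. So $\calM$ is mobile.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false} for $n=3$]
Let $X$ be the Mukai--Umemura threefold \cite{MU}. It is a smooth Fano threefold with $\Pic X=\mathbb Z\cdot K_X$ and an action of $\mathrm{SL}_2$, for which
$$H^0(X,-K_X)\cong\mathrm{Sym}^{12}\mathbb C^2\oplus\mathbb C.$$
The diagonal torus has eigenvectors of weights $12$ and $10$. Now apply Lemma \ref{lem:torus} and Theorem \ref{thm:cat}(ii).
\end{proof}

The symmetry is not essential. Every smooth Fano threefold of Picard rank one and genus $12$ contains a cylinder \cite{KPZ,CPPZ}. By Lemma \ref{lem:cyl}, the whole deformation family consists of counterexamples.

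\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem \ref{thm:false} for $n\geq4$]
Let $S$ be the Fermat cubic surface, and let $T\in|-K_S|$ be the union of three lines through an Eckardt point. Then $\lct(S,T)=2/3$. Let $Y\subset\bbP^{n-1}$ be a smooth hypersurface of degree $n-1$, and put $X=S\times Y$.

On each factor, all effective anticanonical $\bbQ$-divisors have coefficients at most $1$. For a smooth cubic surface this is proved in \cite[Section 3.2]{MG}. For $\dim Y\geq3$ it follows from the Lefschetz theorem and Lemma \ref{lem:torus}.

Let $D\simq-K_X$ be effective, and let $P$ be a component of $D$. Then $P$ dominates at least one factor. Restrict $D$ to a general fibre of the projection to that factor. We obtain an effective anticanonical $\bbQ$-divisor on the other factor, with a coefficient at least that of $P$. So $D$ is log canonical in codimension $1$.

For $j\geq1$, choose a smooth irreducible $G_j\in|-jK_Y|$. Then
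$$D_j=T\times Y+\tfrac1j\,S\times G_j$$
is a tiger. Suppose that a member of $|-NK_X|$ is supported in $\Supp D_j$. Its restriction to a general fibre $\{s\}\times Y$ is a member of $|-NK_Y|$ supported on $G_j$. Hence $N\geq j$. Since $j$ is arbitrary, the weak Cat Property fails.
\end{proof}

\section{The dynamic $\alpha$--invariant}\label{sec:dyn}

Recall that $\alpha(X,(1-\beta)\Delta)$ is the infimum of
$$\lct(X,(1-\beta)\Delta;\beta D)=\inf_E\frac{A(E)-(1-\beta)\ord_E\Delta}{\beta\ord_ED}$$
over all effective $D\simq-K_X$.

\begin{proof}[Proof of Corollary \ref{cor:dyn}]
Taking $D=\Delta$ shows that the invariant is at most $1$. By convexity, it suffices to consider $D=P/\deg P$ with $P$ prime. If the threshold of such a $D$ is less than $1$, then $(X,(1-\beta)\Delta+\beta D)$ is not log canonical. Since $(X,\Delta)$ is log canonical, $D$ is a tiger. So $\deg P\leq N(n)$ by Theorem \ref{thm:cat}(i). This proves the formula with an infimum in place of the minimum.

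The pairs $(\Delta,P)$ with $\deg P\leq N(n)$ form a family of finite type. Stratify its base so that, after a finite \'etale cover, each stratum carries a simultaneous log resolution of $\Delta+P$. The threshold is computed on this resolution for every $\beta$. The triples $(A(E),\ord_E\Delta,\ord_EP)$ attached to the exceptional divisors and the strict transforms are constant on each stratum.

Thus, on each stratum, $\beta$ times the threshold is the minimum of a fixed finite set of affine functions of $\beta$ with rational coefficients. There are finitely many strata, so the infimum is attained and the remaining assertions follow.
\end{proof}

\end{document}
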